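\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hmargin=35mm, vmargin=30mm]{geometry}
\usepackage[colorlinks]{hyperref}

\title{A short proof of simplicity for compression families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\rist}{\mathrm{rist}}
\newcommand{\inv}{^{-1}}
\newcommand{\triv}{\{1\}}
\newcommand{\grp}[1]{\langle #1 \rangle}
\newcommand{\defbold}{\textbf}

\begin{document}

\begin{abstract}
Garrido and Reid showed that a group with a joinable compression family of subgroups is monolithic, and gave conditions under which the monolith is simple. We prove their theorem, with the same hypotheses, in about a page and from a single commutator identity. Simplicity follows from two observations: no member of the family is metabelian, and every member supplements the derived subgroup of the group that the family generates. We also give a direct proof of their criterion for a normal subgroup of a totally disconnected locally compact group to be open.
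\end{abstract}

\maketitle

\tableofcontents

\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

\section{Introduction}

\subsection{Background}

For a group $G$ of permutations of a set $X$, the \defbold{rigid stabiliser} $\rist_G(Y)$ of $Y \subseteq X$ consists of the elements that move no point outside $Y$. If $g \in G$ moves $Y$ off itself, then $\rist_G(Y)$ commutes with its $g$-conjugate, and this forces its derived subgroup into the normal closure of $g$. When $Y$ can be moved into arbitrarily small sets, the same subgroup lies in every non-trivial normal subgroup of $G$.

Arguments of this kind underlie the simplicity theorems of Higman \cite{Higman} and Epstein \cite{Epstein}, of Tits \cite{Tits} for groups acting on trees, and of Matui \cite{Matui} for topological full groups. General versions for groups of homeomorphisms were given by Caprace, Reid and Willis \cite[\S1.7]{CRW2} and by Le Boudec \cite[Proposition~4.6]{LeBoudec}. Garrido and Reid \cite{GR} then obtained a criterion that refers only to a family of subgroups, with no underlying space. The purpose of this note is to simplify its proof.

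\begin{defn}
A non-trivial normal subgroup of $G$ is the \defbold{monolith} of $G$ if it is contained in all the others. We write ${}^gx = gxg\inv$ and $[x,y] = xyx\inv y\inv$, and we denote the derived subgroup of a group $K$ by $K'$. An element $g$ \defbold{displaces} a subgroup $A$ if $A$ commutes with ${}^gA$.
\end{defn}

\subsection{Joinable compression families}

The following conditions, and their labels, come from \cite[Definition~1.5]{GR}.

\begin{defn}
Let $\mc{C}$ be a conjugation-invariant set of subgroups of a non-trivial group $G$; we call these subgroups \defbold{members}. A subgroup $K \le G$ is \defbold{semi-transitive} on $\mc{C}$ if, for any members $A$ and $B$, some $K$-conjugate of $A$ lies in $B$. We call $\mc{C}$ a \defbold{joinable compression family} for $G$ if the following hold.
\begin{enumerate}[(A)]
\item No member is abelian.
\item Each non-trivial element of $G$ displaces some member.
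\item $G$ is semi-transitive on $\mc{C}$.
\item If $A$ and $B$ are members, and some member that commutes with $A$ is not contained in $B$, then $A$ and $B$ lie in a common member.
\end{enumerate}
The family is \defbold{shiftable} over $K \le G$ if it has the following property.
\begin{enumerate}[(A),start=5]
\item For each member $A$ there are $g \in K$ and a homomorphism $\phi \colon \prod_{i \ge 1} A \to K$ such that, for all $a, a_1, a_2, \ldots \in A$,
\[
\phi(a,1,1,\dots) = a \quad \text{and} \quad {}^g\phi(a_1,a_2,\dots) = \phi(1,a_1,a_2,\dots).
\]
\end{enumerate}
\end{defn}

Here is the main theorem of Garrido and Reid, \cite[Theorem~1.6]{GR}.

\begin{thm}[See Section~\ref{sec:monolith}]\label{thm:main}
Suppose that $\mc{C}$ is a joinable compression family for a group $G$, and put $H = \grp{\mc{C}}$.
\begin{enumerate}[(i)]
\item The monolith of $G$ is $H'$.
\item If $H$ is semi-transitive on $\mc{C}$, then $H'$ is simple.
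\item If $H$ is semi-transitive on $\mc{C}$ and $\mc{C}$ is shiftable over $H$, then $H = H'$, so $H$ is simple and is the monolith of $G$.
\end{enumerate}
\end{thm}

The hypothesis of (iii) is what \cite{GR} calls a shift-joinable compression family for $H$. The applications made there to trees and to piecewise full groups use the theorem in exactly this form.

Most of the work in \cite{GR} goes into part (ii), which is proved by running the monolith argument a second time inside $H'$. To prepare for this, $H'$ is shown to be semi-transitive by an induction on word length \cite[Proposition~2.9]{GR}. It is also shown to meet each member in a non-abelian group, by constructing an infinite sequence of commuting conjugates of a member and joining three of them \cite[Lemmas~2.3 and~2.4]{GR}.

Our proof needs neither the semi-transitivity of $H'$ nor these commuting sequences. A non-trivial normal subgroup of $H'$ contains $A''$ for some member $A$. Since $H = H'A$, it contains every $H$-conjugate of $A''$ as well, and so part (i) applies. It remains only to see that $A'' \neq \triv$, and this takes one application of (D).

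The commutator identity we use (Lemma~\ref{lem:identity}) is the classical one of Higman and Epstein. Factorising a group as a normal subgroup times a normaliser is familiar from the Frattini argument and from Iwasawa's simplicity criterion. For micro-supported actions it is well known that rigid stabilisers are not soluble (see \cite[\S4]{LeBoudec}), and Lemma~\ref{lem:metabelian} is an abstract substitute for this fact; its opening step adapts an observation in the proof of \cite[Lemma~2.3]{GR}. Our proof of (i) is the argument of \cite{GR}, shortened by working in the quotient group. The proof of (iii) is the one given there, and goes back to Tits.

\subsection{Open normal subgroups}

A second theorem of Garrido and Reid, \cite[Theorem~1.13]{GR}, is about totally disconnected locally compact (t.d.l.c.) groups. It is independent of the first, and it too has a short direct proof.

\begin{defn}\label{def:decomposable}
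Let a topological group $G$ act faithfully and continuously on a compact zero-dimensional Hausdorff space $X$. A subset of $X$ is \defbold{$G$-compressible} if every non-empty open set contains a $G$-translate of it, and the action is \defbold{compressible} if some non-empty open set has this property. The action is \defbold{locally decomposable} if, for every partition $\mc{P}$ of $X$ into finitely many clopen sets, multiplication $\prod_{P \in \mc{P}} \rist_G(P) \to G$ is an open map.
\end{defn}

In \cite{GR} the last condition is worded as openness of the image, which is then treated as a topological direct product. For $\sigma$-compact t.d.l.c.\ groups the two readings agree, by the open mapping theorem. In general the theorem needs the reading above: see Remark~\ref{rmk:product}.

\begin{thm}[See Section~\ref{sec:open}]\label{thm:open}
Suppose that a t.d.l.c.\ group $G$ has a faithful, minimal, locally decomposable action on a compact zero-dimensional Hausdorff space $X$. If $N$ is a normal subgroup of $G$, closed or not, that acts compressibly, then $N$ is open, and it acts minimally and locally decomposably.
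\end{thm}

The proof in \cite{GR} quotes two results on contraction groups, \cite[Proposition~5.1]{CRW-core} and \cite[Proposition~6.14]{CRW2}. We use only van Dantzig's theorem that a t.d.l.c.\ group has a compact open subgroup.

\section{Joinable families and simplicity}

In this section we prove Theorem~\ref{thm:main}. Throughout, $\mc{C}$ is a joinable compression family for $G$, and $H = \grp{\mc{C}}$.

\subsection{Preliminaries}

\begin{lem}\label{lem:identity}
If $g$ displaces a subgroup $A$, then $[a,b] = [[a,g],b]$ for all $a,b \in A$.
\end{lem}

\begin{proof}
We have $[a,g] = a \cdot {}^g(a\inv)$, and the second factor commutes with $b$.
\end{proof}

\begin{lem}\label{lem:metabelian}
Every member $A$ satisfies $A'' \neq \triv$.
\end{lem}

\begin{proof}
By (B) there are commuting members $A_0$ and $C$. Take $t \in A_0 \setminus \triv$ and a member $B$ displaced by $t$. If $C$ lay in $B$, then $t$ would displace $C = {}^tC$, contrary to (A). So by (D), some member contains both $t$ and $B$. Conjugating by means of (C), we conclude that \emph{every member $A$ contains a member $B$ and an element $t$ that displaces $B$}.

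For $a,b \in B$ we now have $[a,b] = [[a,t],b]$ with $[a,t] \in A'$. Hence
\[
[B,B] \le [A',A] \qquad \text{and} \qquad [B,B'] \le [A',A'].
\]
By (A), the first inclusion gives $[A',A] \neq \triv$. This holds for every member, and in particular for $B$. The second inclusion then gives $A'' \neq \triv$.
\end{proof}

\subsection{The monolith}\label{sec:monolith}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The subgroup $H'$ is normal in $G$, and non-trivial by (A). Let $N$ be any non-trivial normal subgroup of $G$; we must show that $H$ has abelian image in $G/N$.

Take $n \in N \setminus \triv$. By (B) it displaces some member, and hence every subgroup of that member. By (C), every member $A$ is therefore displaced by a conjugate of $n$. So $A$ commutes with a member $A^*$ that has the same image in $G/N$. In particular, every member has abelian image.

Now let $A$ and $B$ be members. Either $A \le B$, or else (D) shows that $A^*$ and $B$ lie in a common member. In both cases the images of $A$ and $B$ lie in the image of a single member, so they commute. Thus $H$ has abelian image.

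(ii) Here $\mc{C}$ is also a joinable compression family for $H$, so by (i), $H'$ is the monolith of $H$. Let $N$ be a non-trivial normal subgroup of $H'$. Take $n \in N \setminus \triv$ and a member $A$ displaced by $n$. For $a,b \in A' \le H'$, Lemma~\ref{lem:identity} gives $[a,b] = [[a,n],b] \in N$. Thus $A'' \le N$.

The subgroup $H'A$ is normal in $H$ and contains an $H$-conjugate of every member, so $H = H'A$. Since $A$ normalises $A''$, each $H$-conjugate of $A''$ is an $H'$-conjugate, and so lies in $N$. By Lemma~\ref{lem:metabelian}, these conjugates generate a non-trivial normal subgroup of $H$, which must contain the monolith $H'$. Hence $N = H'$.

(iii) For a member $A$, take $g$ and $\phi$ as in (E). Each $a \in A$ equals $[\phi(a,a,a,\dots),g]$, and so lies in $H'$. Thus $H = H'$, and the rest follows from (i) and (ii).
\end{proof}

\section{Normal subgroups of locally compact groups}\label{sec:open}

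We turn to Theorem~\ref{thm:open}. The next lemma combines a contraction argument in the spirit of \cite[Proposition~6.14]{CRW2} with the infinite product that has just been used in part (iii).

\begin{lem}\label{lem:wandering}
Let a t.d.l.c.\ group $G$ act faithfully and continuously on a Hausdorff space $X$, and let $N$ be a normal subgroup of $G$. Suppose that $g \in N$ and $Y \subseteq X$ are such that $Y, gY, g^2Y, \dots$ are pairwise disjoint. Then $N$ contains an open subgroup of $\rist_G(Y)$.
\end{lem}

\begin{proof}
Fix a compact open subgroup $U$ and put $R_i = U \cap \rist_G(g^iY)$ for $i \ge 0$. Any sequence with $r_i \in R_i$ converges to $1$. Indeed, each point of $X$ is moved by at most one term, so $1$ is the only possible cluster point in the compact group $U$. Since $g\inv U g$ is open, it follows that there is $k$ such that $R_i \le g\inv Ug$ for all $i \ge k$. Hence ${}^gR_i \le R_{i+1}$ for all $i \ge k$.

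Let $a \in R_k$. The elements $a_j = g^jag^{-j} \in R_{k+j}$ commute pairwise and converge to $1$. The products $b_m = a_0a_1 \cdots a_m$ have a cluster point $b \in U$, and $[b_m,g] = a\,a_{m+1}\inv \to a$. Therefore $a = [b,g] \in N$. So $N$ contains $R_k$, and with it the open subgroup $g^{-k}R_kg^k$ of $\rist_G(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Choose a non-empty $N$-compressible clopen set $Z$. Its $G$-translates cover $X$ by minimality, and they are $N$-compressible because $N$ is normal. So every $N$-orbit meets every non-empty open set, that is, $N$ acts minimally.

If $Z$ is a single point, then $X$ and $G$ are finite and we are done. Otherwise $gZ \subsetneq Z$ for some $g \in N$, and Lemma~\ref{lem:wandering} applies to the non-empty clopen set $Y = Z \setminus gZ$. By normality, $N$ then contains an open subgroup of $\rist_G(P)$ whenever $P$ lies in a $G$-translate of $Y$. By minimality and compactness, $X$ can be partitioned into finitely many clopen sets $P$ of this kind. Local decomposability now shows that $N$ is open.

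Finally, for any clopen partition $\mc{P}$, the group $\prod_{P \in \mc{P}} \rist_N(P)$ is open in $\prod_{P \in \mc{P}} \rist_G(P)$, so multiplication restricts to an open map on it.
\end{proof}

\begin{rmk}\label{rmk:product}
Theorem~\ref{thm:open} would fail if Definition~\ref{def:decomposable} asked only for the multiplication maps to have open image. Let $\Sigma = \{0,1,2\}^{\Nb}$ and $X = \Zb_2 \times \Sigma$, where $\Zb_2$ denotes the $2$-adic integers. For a finite word $w$ in which the letter $2$ occurs $m$ times, put $\epsilon(w) = (-1)^m$. Let $G$ consist of the homeomorphisms of $X$ that are locally of the form $(x,vy) \mapsto (x+t,wy)$, with $t \in \Zb_2$ and $\epsilon(v) = \epsilon(w)$. This action is minimal. Each element of $G$ centralises an open subgroup of the translation group $U \cong \Zb_2$, so $G$ has a t.d.l.c.\ topology in which $U$ is open. Small translations preserve the parts of a given clopen partition, so the images in question are open.

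Now $G$ preserves the finitely additive signed measure that gives the box $(x + 2^k\Zb_2) \times w\Sigma$ mass $2^{-k}\epsilon(w)$. Integrating the locally constant function $t$ defines a homomorphism $G \to \Qb_2$ that is injective on $U$. Its kernel $N$ is therefore not open, but it contains every involution. The sets $\Zb_2 \times 0\Sigma$ and $\Zb_2 \times 1\Sigma$ are exchanged by an involution. Each of them is moved by an involution into any box disjoint from it: cut the set into $2^k$ boxes and exchange these with disjoint sub-boxes of mass $2^{-k}$. Thus $N$ acts compressibly.
\end{rmk}

\end{document}
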